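\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Col}{\mathbb{C}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Self-similar homoenergetic solutions of the Boltzmann equation:\\
a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of James, Nota and
Vel\'azquez on the existence of self-similar velocity distributions for
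Maxwell molecules under a small linear deformation. The profile is a fixed
point of the map ``one collision, then one free flight'', in which the
similarity exponent is chosen so that the flight leaves the energy unchanged.
The only estimate needed is a bound on the fourth moment. The proof uses no
evolution problem, no eigenvalue problem for the second moments, no Fourier
transform and no estimate of the distance between two distributions. It gives
an explicit smallness constant, the same for all collision kernels.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a dilute gas which is sheared or dilated uniformly in
space. Such a gas is described by the \emph{homoenergetic solutions} of the
Boltzmann equation, which go back to Galkin \cite{Ga} and Truesdell \cite{T}:
\[
f(t,x,v)=g(t,w),\qquad w=v-L(t)x,\qquad L(t)=A(I+tA)^{-1}.
\]
Here $A$ is a real $3\times3$ matrix. With $\Col$ denoting the collision
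operator, the equation for $g$ is
\begin{equation}\label{eq:hom}
\partial_t g-L(t)w\cdot\partial_w g=\Col g .
\end{equation}
For Maxwell molecules in simple or planar shear, a self-similar ansatz turns
\eqref{eq:hom} into
\begin{equation}\label{eq:profile}
-\alpha\,\partial_w\cdot(wG)-\partial_w\cdot(Lw\,G)=\Col G ,
\end{equation}
where $L$ is a constant matrix. Both the profile $G$ and the exponent
$\alpha\in\R$ are unknown. The main theorem of James, Nota and Vel\'azquez
\cite[Section 4.3]{JNV} states that, if $L$ is small compared with the strength
of the collisions, then \eqref{eq:profile} has a nonnegative measure solution
with unit mass, zero mean and any prescribed energy.

Several proofs are known. The one in \cite{JNV} solves the Cauchy problem,
derives the linear system for the six second moments, and finds $\alpha$ as a
perturbed eigenvalue of this system. Povzner estimates and a stability estimate
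in the Wasserstein distance then allow one to apply Schauder's theorem to the
evolution over a time $h$, and finally $h$ is sent to zero. Kepka \cite{K}
extended this method to kernels without cutoff. The shortest earlier proof that
we know is due to Bobylev, Nota and Vel\'azquez \cite[Section 7]{BNV}. They
solve the same eigenvalue problem, pass to Fourier variables, and show that an
integral form of \eqref{eq:profile} defines a contraction on the characteristic
functions whose quadratic part at the origin is given by the eigenvector.
Explicit constants for that approach are stated by Bobylev in \cite{Bo}. Duan
and Liu \cite{DL1,DL2} construct smooth profiles by expanding around a
Maxwellian. These later works also contain uniqueness and stability results,
which are not part of the theorem of \cite{JNV} and are not considered here.

Our observation is that neither $\alpha$ nor the matrix of second moments has
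to be known in advance. Take a distribution of energy one and let each particle
collide once. Then let it move by $\dot w=-\alpha w-Lw$ for an exponentially
distributed time. The final energy is strictly decreasing in $\alpha$, and
exactly one $\alpha$ makes it equal to one again. This defines a map on
distributions of energy one. The collision reduces a large fourth moment by a
fixed factor, and for small $L$ the flight cannot make up for this. The map
therefore preserves a compact convex set, and any fixed point solves
\eqref{eq:profile}.

The ingredients have precedents. For fixed $\alpha$, our map is the integral
operator of \cite{BNV} written in velocity variables; see \cite{BCG} for the
isotropic case. Adjusting a friction coefficient in order to hold the energy
constant is the idea of the Gaussian thermostat \cite{GS}. It appears in the
perturbative iteration of \cite{DL2}, and a related normalization is used in
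\cite{BL}. Fixed point arguments on sets defined by moment conditions are used
in \cite{JNV} and, earlier, in \cite{EMR,GPV}. The computation of the fourth
moment is classical \cite{IT}, and order four is also the one used in
\cite{Bo}. What we add is to make the choice of $\alpha$ part of the stationary
map. The intermediate value theorem then replaces the eigenvalue problem, and
mere weak continuity replaces the stability and contraction estimates.

The paper is arranged as follows. Section \ref{sec:setting} fixes the notation.
Section \ref{sec:main} contains the theorem and its entire proof. In Section
\ref{sec:appl}, which the proof does not use, we identify $\alpha$, return to
the shear flows and remove the angular cutoff. Section \ref{sec:concl} contains
some closing comments.

\section{The profile equation for Maxwell molecules}\label{sec:setting}

A collision with parameter $\omega\in S^2$ sends the velocities $w,w_*$ to
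\begin{equation}\label{eq:rule}
w'=w-(u\cdot\omega)\omega,\qquad w_*'=w_*+(u\cdot\omega)\omega,
\qquad u=w-w_* .
\end{equation}
It preserves $w+w_*$ and $|w|^2+|w_*|^2$. We put $n=u/|u|$; if $u=0$, any unit
vector $n$ may be used. For Maxwell molecules the collision kernel is
homogeneous of degree zero in $|u|$, so it has the form $B(n\cdot\omega)$ with
$B:[-1,1]\to[0,\infty)$ measurable. As in \cite{JNV}, we assume that
\begin{equation}\label{eq:B}
\Lambda:=\int_{S^2}B(n\cdot\omega)\,d\omega=2\pi\int_{-1}^1B(x)\,dx<\infty,
\qquad
b:=3\pi\int_{-1}^1B(x)\,x^2(1-x^2)\,dx>0 .
\end{equation}
Since $x^2(1-x^2)\le\frac14$, we have $\Lambda\ge 8b/3$.

Let $\Prob$ be the set of Borel probability measures on $\R^3$, with the
(metrizable) topology of weak convergence against bounded continuous functions.
We write $\pair{G}{\varphi}=\int\varphi\,dG$ and $m_p(G)=\pair{G}{|w|^p}$. The
collision operator acts on $G\in\Prob$ by
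\begin{equation}\label{eq:C}
\pair{\Col G}{\varphi}=\frac12\iint\!\int_{S^2}B(n\cdot\omega)
\big[\varphi(w')+\varphi(w_*')-\varphi(w)-\varphi(w_*)\big]
\,d\omega\,G(dw)G(dw_*).
\end{equation}
Equivalently, $\Col G=\Lambda(G^+-G)$, where $G^+\in\Prob$ is the distribution
after one collision:
\begin{equation}\label{eq:gain}
\pair{G^+}{\varphi}=\pair{G\otimes G}{\varphi^+},\qquad
\varphi^+(w,w_*)=\frac1{2\Lambda}\int_{S^2}B(n\cdot\omega)
\big[\varphi(w')+\varphi(w_*')\big]\,d\omega .
\end{equation}

\begin{definition}\label{def:sol}
A test function is a function $\varphi\in C^1(\R^3)$ with
$|\varphi(w)|+|w||\nabla\varphi(w)|\le C(1+|w|^2)$ for some $C$. A measure
$G\in\Prob$ with $m_2(G)<\infty$ solves \eqref{eq:profile} in the sense of
measures if, for every test function $\varphi$,
\begin{equation}\label{eq:weak}
\pair{G}{(\alpha w+Lw)\cdot\nabla\varphi}=\pair{\Col G}{\varphi}.
\end{equation}
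\end{definition}

We use the basic properties of weak convergence \cite{Bi}, in particular that
tight families are relatively compact and that products of convergent sequences
converge. The only other result we quote is the Schauder--Tychonoff theorem
\cite{Ty}: \emph{a continuous map of a nonempty compact convex subset of a
Hausdorff locally convex space into itself has a fixed point.} The space will
be that of finite signed measures on $\R^3$, with the weak topology defined by
the bounded continuous functions.

\section{Existence of self-similar profiles}\label{sec:main}

We measure the size of a real $3\times3$ matrix $L$ by
\[
\ell=\max_{|w|=1}|w\cdot Lw| .
\]

\begin{theorem}\label{thm:main}
Suppose that $B$ satisfies \eqref{eq:B} and that $\ell<b/6$. Then there is
$\alpha\in[-\ell,\ell]$ such that, for every $\zeta\ge0$, equation
\eqref{eq:profile} has a solution $G\in\Prob$ in the sense of measures with
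\begin{equation}\label{eq:moments}
\int_{\R^3}w\,G(dw)=0,\qquad m_2(G)=\zeta,\qquad
m_4(G)\le\frac{2b}{b-6\ell}\,\zeta^2 .
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis in \cite{JNV} is $\max_{i,j}|L_{ij}|\le k_0b$, with an
unspecified small $k_0$ which is allowed to depend on $B$. Since
$\ell\le3\max_{i,j}|L_{ij}|$, Theorem \ref{thm:main} gives that theorem with
any $k_0<1/18$, for all kernels at once. (The measures in \cite{JNV} are
defined on $\R^3\cup\{\infty\}$; ours give no mass to $\infty$.) The condition
in \cite{Bo} is that the operator norm of $L$, which is at least $\ell$, be
less than $q/24$. In our notation $q=8b/3$, so that bound is $b/9$.
\end{remark}

The proof rests on two lemmas, one for the collision and one for the flight.

\begin{lemma}[One collision]\label{lem:coll}
The map $G\mapsto G^+$ is continuous on $\Prob$. If $m_4(G)<\infty$, then $G^+$
has the same mean as $G$, $m_2(G^+)=m_2(G)$, and
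\begin{equation}\label{eq:m4coll}
\Lambda\,m_4(G^+)\le\Big(\Lambda-\frac{4b}3\Big)m_4(G)+\frac{8b}3\,m_2(G)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices, by \eqref{eq:gain}, to show that $\varphi^+$
is continuous when $\varphi$ is bounded and continuous. At points with
$w\neq w_*$ this holds because $n\mapsto B(n\cdot\,\cdot\,)$ is continuous from
$S^2$ to $L^1(S^2)$, as one sees by approximating $B$ in $L^1(-1,1)$ by
continuous functions. At points with $w=w_*$ it holds because
$\varphi^+(w,w_*)$ is always an average of values of $\varphi$ at distance at
most $|w-w_*|$ from $w$.

The mean and the energy are preserved in each collision. To prove
\eqref{eq:m4coll}, write $\omega=xn+\sqrt{1-x^2}\,e$, with $e$ on the unit
circle orthogonal to $n$. Then $d\omega=dx\,de$ and
\[
u':=w'-w_*'=(1-2x^2)\,u-2x\sqrt{1-x^2}\,|u|\,e .
\]
For $z\in\R^3$, the averages over $e$ of $z\cdot e$ and $(z\cdot e)^2$ are $0$
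and $\frac12\big(|z|^2-(z\cdot n)^2\big)$. Hence the average of
$(z\cdot u')^2-(z\cdot u)^2$ is
$2x^2(1-x^2)\big[|z|^2|u|^2-3(z\cdot u)^2\big]$, and
\begin{equation}\label{eq:avg}
\int_{S^2}B(n\cdot\omega)\big[(z\cdot u')^2-(z\cdot u)^2\big]\,d\omega
=\frac{4b}3\big[|z|^2|u|^2-3(z\cdot u)^2\big].
\end{equation}
Take $z=w+w_*$ and put $E=|w|^2+|w_*|^2$. Then
\[
z\cdot u=|w|^2-|w_*|^2,\qquad
|z||u|\le\tfrac12\big(|z|^2+|u|^2\big)=E,\qquad
|w|^4+|w_*|^4=\tfrac12E^2+\tfrac12(z\cdot u)^2 .
\]
The collision changes neither $z$ nor $E$, so \eqref{eq:avg} gives
\begin{align*}
\int_{S^2}B(n\cdot\omega)\big[|w'|^4+|w_*'|^4-|w|^4-|w_*|^4\big]\,d\omega
&\le\frac{2b}3\Big[E^2-3\big(|w|^2-|w_*|^2\big)^2\Big]\\
&=\frac{4b}3\big[4|w|^2|w_*|^2-|w|^4-|w_*|^4\big].
\end{align*}
Integrating against $\frac12G\otimes G$, we get
$\Lambda\big(m_4(G^+)-m_4(G)\big)\le\frac{4b}3\big(2m_2(G)^2-m_4(G)\big)$.
\end{proof}

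For $F\in\Prob$ and $\alpha\in\R$, define the distribution
$R_\alpha F\in\Prob$ after one flight by
\begin{equation}\label{eq:R}
\pair{R_\alpha F}{\varphi}
=\int_{\R^3}\int_0^\infty\Lambda e^{-\Lambda t}\varphi(w_t)\,dt\,F(dw),
\qquad w_t=e^{-\alpha t}e^{-tL}w .
\end{equation}

\begin{lemma}[One flight]\label{lem:flight}
The map $(\alpha,F)\mapsto R_\alpha F$ is continuous on $\R\times\Prob$.
Suppose that $8\ell<\Lambda$ and that $F\in\Prob$ has mean zero, $m_2(F)=1$ and
$m_4(F)<\infty$. Then there is exactly one $\alpha\in[-\ell,\ell]$ with
$m_2(R_\alpha F)=1$. For this $\alpha$, the measure $H=R_\alpha F$ has mean
zero and satisfies
\begin{gather}
m_4(H)\le\frac{\Lambda}{\Lambda-8\ell}\,m_4(F),\label{eq:m4flight}\\
\pair{H}{(\alpha w+Lw)\cdot\nabla\varphi}=\Lambda\pair{F-H}{\varphi}
\quad\text{for every test function }\varphi.\label{eq:resolvent}
\end{gather}
\end{lemma}

\begin{proof}
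If $\varphi$ is bounded and continuous, the inner integral in \eqref{eq:R} is a
bounded continuous function of $(\alpha,w)$. It is integrated against
$\delta_\alpha\otimes F$, which proves the first claim.

From $\frac d{dt}|w_t|^2=-2\alpha|w_t|^2-2w_t\cdot Lw_t$ we obtain
\begin{equation}\label{eq:flow}
e^{-(\ell+\alpha)t}|w|\le|w_t|\le e^{(\ell-\alpha)t}|w| .
\end{equation}
In particular $|w_t|\le e^{2\ell t}|w|$ for all $\alpha\in[-\ell,\ell]$. This
gives \eqref{eq:m4flight}, and it provides an integrable majorant for all the
integrals below. The mean of $R_\alpha F$ is zero because $w_t$ is linear in
$w$. The function
\[
\alpha\longmapsto m_2(R_\alpha F)
=\int_{\R^3}\int_0^\infty\Lambda e^{-(\Lambda+2\alpha)t}\,|e^{-tL}w|^2\,dt\,F(dw)
\]
is continuous and strictly decreasing on $[-\ell,\ell]$. By \eqref{eq:flow} it
is at least $1$ at $\alpha=-\ell$ and at most $1$ at $\alpha=\ell$. It
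therefore takes the value $1$ exactly once.

Finally, $(\alpha w_t+Lw_t)\cdot\nabla\varphi(w_t)=-\frac d{dt}\varphi(w_t)$
and $e^{-\Lambda t}\varphi(w_t)\to0$ as $t\to\infty$. Integration by parts
gives
\[
\int_0^\infty\Lambda e^{-\Lambda t}(\alpha w_t+Lw_t)\cdot\nabla\varphi(w_t)\,dt
=\Lambda\varphi(w)-\Lambda\int_0^\infty\Lambda e^{-\Lambda t}\varphi(w_t)\,dt ,
\]
and \eqref{eq:resolvent} follows on integrating against $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_*=2b/(b-6\ell)\ge2$ and
\[
\mathcal K=\Big\{G\in\Prob:\ \int_{\R^3}w\,G(dw)=0,\quad m_2(G)=1,\quad
m_4(G)\le C_*\Big\}.
\]
This set is convex and tight, and it contains the uniform distribution on
$S^2$. It is closed, because $m_4$ is lower semicontinuous and the bound on
$m_4$ makes $w$ and $|w|^2$ uniformly integrable. Hence it is compact.

Note that $8\ell<4b/3<\Lambda$. For $G\in\mathcal K$, Lemma \ref{lem:coll}
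allows us to apply Lemma \ref{lem:flight} to $F=G^+$. Let $\alpha(G)$ be the
resulting exponent, and set
\[
\mathcal TG=R_{\alpha(G)}G^+ .
\]
Then $\mathcal TG$ has mean zero and energy one. By \eqref{eq:m4coll},
\eqref{eq:m4flight} and the choice of $C_*$,
\[
m_4(\mathcal TG)\le\frac{(\Lambda-4b/3)\,C_*+8b/3}{\Lambda-8\ell}=C_* .
\]
Thus $\mathcal T$ maps $\mathcal K$ into itself.

To see that $\mathcal T$ is continuous, let $G_k\to G$ in $\mathcal K$, and let
$(a,H)$ be any limit point of $(\alpha(G_k),\mathcal TG_k)$ in the compact set
$[-\ell,\ell]\times\mathcal K$. The continuity statements of the two lemmas
give $H=R_aG^+$. Since $H\in\mathcal K$, we have $m_2(H)=1$, and the uniqueness
in Lemma \ref{lem:flight} forces $a=\alpha(G)$. So $H=\mathcal TG$, and
therefore $\mathcal TG_k\to\mathcal TG$.

By the Schauder--Tychonoff theorem there is $G\in\mathcal K$ with
$\mathcal TG=G$. With $\alpha=\alpha(G)$, $F=G^+$ and $H=G$, identity
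\eqref{eq:resolvent} becomes
\[
\pair{G}{(\alpha w+Lw)\cdot\nabla\varphi}=\Lambda\pair{G^+-G}{\varphi}
=\pair{\Col G}{\varphi}.
\]
This proves the theorem for $\zeta=1$. For any $\zeta\ge0$, apply this identity
to $\varphi(\sqrt\zeta\,\cdot\,)$. The collision rule is linear and $B$ does
not depend on $|u|$, so the image of $G$ under $w\mapsto\sqrt\zeta\,w$
satisfies \eqref{eq:weak} with the same $\alpha$. It also satisfies
\eqref{eq:moments}.
\end{proof}

\section{Applications and complements}\label{sec:appl}

\subsection{The similarity exponent}

In \cite{JNV,BNV} the exponent is defined at the outset as the eigenvalue with
largest real part of the operator
\[
\mathcal AX=-\tfrac12(LX+XL^T)-bX+\tfrac b3(\Tr X)\,I
\]
on symmetric $3\times3$ matrices. The usual Perron--Frobenius comparison shows,
after the fact, that our construction produces the same number.

\begin{proposition}\label{prop:exp}
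Let $\alpha$ and $G$ be as in Theorem \ref{thm:main}, with $\zeta>0$, and let
$M=\int w\otimes w\,G(dw)$. Then $M$ is positive definite,
$\mathcal AM=\alpha M$, and every eigenvalue of $\mathcal A$ has real part at
most $\alpha$. Moreover, $G$ is not a Maxwellian unless $L+L^T$ is a multiple
of $I$.
\end{proposition}

\begin{proof}
For $z\in\R^3$ and $\varphi(w)=(z\cdot w)^2$ we have
$\varphi(w)+\varphi(w_*)=\frac12\varphi(w+w_*)+\frac12(z\cdot u)^2$. Since $G$
has mean zero, \eqref{eq:weak} and \eqref{eq:avg} give
\[
\alpha\,z\cdot Mz+z\cdot LMz=\tfrac b3|z|^2\Tr M-b\,z\cdot Mz .
\]
This says that $\mathcal AM=\alpha M$. As $\Tr M=\zeta>0$, it also shows that
$Mz=0$ only for $z=0$, so $M$ is positive definite. If $G$ is a Maxwellian,
then $M$ is a multiple of $I$, and hence $L+L^T=-2\alpha I$.

The maps $X\mapsto e^{-bt}e^{-tL/2}Xe^{-tL^T/2}$ and $X\mapsto(\Tr X)I$
preserve positive semidefiniteness. By the Lie product formula, so does
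$e^{t\mathcal A}$ for $t\ge0$. Every real symmetric $X$ satisfies
$-cM\le X\le cM$ for some $c>0$, and then
$-ce^{\alpha t}M\le e^{t\mathcal A}X\le ce^{\alpha t}M$. Thus
$\|e^{t\mathcal A}\|\le Ce^{\alpha t}$ for $t\ge0$, which excludes eigenvalues
with real part greater than $\alpha$.
\end{proof}

\subsection{Simple shear and planar shear}

Equation \eqref{eq:profile} is unchanged when $(\alpha,L)$ is replaced by
$(\alpha+c,L-cI)$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme
eigenvalues of $\frac12(L+L^T)$, and let $c$ be their midpoint. Theorem
\ref{thm:main}, applied to $L-cI$, gives profiles of every energy as soon as
\begin{equation}\label{eq:spread}
\lambda_{\max}-\lambda_{\min}<b/3 .
\end{equation}

In simple shear $L(t)=L=K\,e_1\otimes e_2$. Condition \eqref{eq:spread} reads
$|K|<b/3$, and $g=e^{-3\alpha t}G(e^{-\alpha t}w)$ solves \eqref{eq:hom}.

In planar shear we take $A=L=(Ke_2+e_3)\otimes e_3$, so that $L^2=L$ and
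$L(t)=L/(1+t)$. Condition \eqref{eq:spread} reads $\sqrt{1+K^2}<b/3$, and
$g=(1+t)^{-1-3\alpha}G\big((1+t)^{-\alpha}w\big)$ solves \eqref{eq:hom}. In both
formulas the dilation of a measure is written as for a density.

\subsection{Maxwell molecules without cutoff}

The constants in Theorem \ref{thm:main} do not involve $\Lambda$. A standard
truncation therefore gives the existence of profiles without cutoff, first
proved in \cite{K}, under the same explicit condition. When $\Lambda=\infty$ we
interpret \eqref{eq:C} by writing $\omega=xn+\sqrt{1-x^2}\,e$ and integrating
first in $e$.

\begin{proposition}
Theorem \ref{thm:main} remains true if \eqref{eq:B} is replaced by
$0<b<\infty$, with \eqref{eq:weak} required for all $\varphi\in C^2(\R^3)$
which are bounded together with their first and second derivatives.
\end{proposition}

\begin{proof}
With $\eta=(u\cdot\omega)\omega$, the bracket in \eqref{eq:C} is
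\[
\varphi(w-\eta)+\varphi(w_*+\eta)-\varphi(w)-\varphi(w_*)
=\big(\nabla\varphi(w_*)-\nabla\varphi(w)\big)\cdot\eta+O(|\eta|^2).
\]
The average of $\eta$ over $e$ is $x^2u$, and $|\eta|^2=x^2|u|^2$. So the
average of the bracket is $O(x^2|u|^2)$. The left side is unchanged if $\eta$
is replaced by $u-\eta$, and the same argument then gives $O((1-x^2)|u|^2)$.
Hence the average is bounded by $C_\varphi\,x^2(1-x^2)|u|^2$, and \eqref{eq:C}
is well defined when $m_2(G)<\infty$. Let $\Col_j$ and $b_j$ correspond to the
kernel $\min(B,j)$, so that $b_j\uparrow b$, and put $\Col_\infty=\Col$. The
same bound gives
\begin{equation}\label{eq:trunc}
|\pair{\Col_kG-\Col_jG}{\varphi}|\le C_\varphi'\,(b-b_j)\,m_2(G),
\qquad j\le k\le\infty .
\end{equation}
For large $k$ we have $6\ell<b_k$, and Theorem \ref{thm:main} provides
solutions $(\alpha_k,G_k)$ for $\Col_k$ with uniformly bounded fourth moments.
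A subsequence converges to a pair $(\alpha,G)$ satisfying \eqref{eq:moments}.
For fixed $j$ we have $\pair{\Col_jG_k}{\varphi}\to\pair{\Col_jG}{\varphi}$
along it, by Lemma \ref{lem:coll}. Therefore \eqref{eq:trunc} yields
\[
\big|\pair{G}{(\alpha w+Lw)\cdot\nabla\varphi}-\pair{\Col G}{\varphi}\big|
\le2C_\varphi'\,(b-b_j)\,\zeta ,
\]
and we let $j\to\infty$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have obtained the self-similar profiles of \cite{JNV} from a single fixed
point argument for the stationary equation. The argument uses that collisions
occur at a constant rate, depend continuously on the velocities, conserve
momentum and energy, and reduce large fourth moments. It does not use that the
second moments obey a closed system. That fact serves only to compute the
exponent once the profile is known.

The method gives no uniqueness, stability or regularity; for these we refer to
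\cite{BNV,DL1,DL2,K}. We do not claim that \eqref{eq:spread} is optimal, and we
make no assertion about large shear.

\end{document}
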